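\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\divg}{\nabla\!\cdot\!}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wl}{w_\lambda}
\newcommand{\Hm}{\mathcal{H}^{d-1}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\dBL}{d_{\mathrm{BL}}}

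\begin{document}
\title{The Full-Flux Limit for Penalized McKean--Vlasov Dynamics:\\
A Proof from One Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Seo, Choi, and Kim on
McKean--Vlasov equations held near a convex body $K$ by the potential
$\dist(\cdot,K)^2/(2\lambda)$. The theorem says that, as
$\lambda\downarrow0$, the density and the flux tend to those of the no-flux
problem on $K$, and the restoring force concentrates on $\partial K$ with
density equal to the trace of the limit. We treat the no-flux problem as
the case $\lambda=0$ of a family of weighted equations and prove one energy
inequality for the whole family. Applied to Picard iterates, it gives
well-posedness. Applied to the difference from an instantaneous Gibbs
profile, it gives the $O(\sqrt\lambda)$ bound on the exterior mass. Applied
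to the difference from a smooth approximation of the limit, it gives
convergence. No compactness theorem, stochastic analysis, or curvature
bound is used. As a by-product, the theorem holds for every convex body and
for $C^1$ potentials, with strong convergence of the flux.
\end{abstract}

\noindent\textbf{Keywords:} McKean--Vlasov equation, Moreau--Yosida
penalization, no-flux condition, energy method, boundary reaction\par
\noindent\textbf{MSC Classification:} 35Q84, 35B25, 35K61

\section{Introduction}\label{sec:intro}

Let $K\subset\Rd$ be a convex body with boundary $\Gamma$ and outer unit
normal $n$. Diffusing particles with distribution $\mu$, subject to an
external potential $\Phi$ and a pair potential $W$, have the mean-field
drift $-b[\mu]$, where
\[
  b[\mu](x):=\nabla\Phi(x)+\int_{\Rd}\nabla_xW(x,y)\dd\mu(y).
\]
If they are reflected at $\Gamma$, their density solves
\begin{equation}\label{eq:ref}
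  \partial_t\rho=\divg J\ \text{ in }K,\qquad
  J\cdot n=0\ \text{ on }\Gamma,\qquad
  J:=\nabla\rho+\rho\,b[\rho_t].
\end{equation}
If instead they are pulled back to $K$ by the Moreau--Yosida potential
$U_\lambda:=\dist(\cdot,K)^2/(2\lambda)$, it solves
\begin{equation}\label{eq:pen}
  \partial_t\rho^\lambda=\divg J^\lambda\ \text{ in }\Rd,\qquad
  J^\lambda:=\nabla\rho^\lambda+\rho^\lambda\nabla U_\lambda
  +\rho^\lambda b[\rho^\lambda_t].
\end{equation}
Both equations are posed for $0<t<T$ and start from the same density
$\rho_0$ on $K$.

For $\Gamma$ of class $C^2$, Seo, Choi, and Kim \cite[Thm.~2.9]{SCK} proved
that $\rho^\lambda\to\rho\one_K$ and $J^\lambda\to\one_KJ$ as
$\lambda\downarrow0$, that the mass outside $K$ is $O(\sqrt\lambda)$
uniformly on $[0,T]$, and that
\[
  \rho^\lambda\nabla U_\lambda\dd x\dd t
  \ \rightharpoonup^*\ \Tr(\rho)\,n\,\Hm|_\Gamma\dd t .
\]
This surface measure cancels the jump part of $\nabla(\rho\one_K)$. Their
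proof has four stages. Solutions of \eqref{eq:pen} are built with
Girsanov's theorem and Pinsker's inequality, and matched with energy
solutions by a duality argument. The exterior mass is bounded with a
barrier made from the signed distance, which requires bounded curvature.
The limit is extracted with the Aubin--Lions--Simon theorem, identified,
shown to be unique, and made uniform in time by equicontinuity. Finally,
the reaction is found from the Gauss--Green formula and a localization in a
tubular neighborhood.

\paragraph{Contributions.}
\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item \emph{A simpler proof.} We prove all of \cite[Thm.~2.9]{SCK},
including well-posedness and both exterior rates. The first three stages
above become three short applications of Lemma~\ref{lem:energy}, and the
fourth needs no tubular neighborhood. The only parabolic theory we quote is
J.-L.~Lions' theory of linear equations in a Gelfand triple.

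\item \emph{Weaker hypotheses and stronger convergence.} The proof uses
neither smoothness of $\Gamma$, nor second derivatives of $\Phi$ and $W$,
nor symmetry of $W$. It therefore covers the square of the dynamical
experiment in \cite[Sec.~7]{SCK}, which the theorem there excludes. It
also gives strong $L^2$ convergence of the interior flux, and $L^1$
convergence of the density uniformly on $[0,T]$.
\end{enumerate}
The stationary and probabilistic results of \cite{SCK} are separate
statements and are not treated here.

\paragraph{Main ideas.}
Write $\rho^\lambda=h^\lambda\wl$ with $\wl=e^{-U_\lambda}$. Then
\eqref{eq:pen} reads
\[
  \wl\,\partial_th^\lambda
  =\divg\bigl(\wl(\nabla h^\lambda+h^\lambda b[\rho^\lambda_t])\bigr),
\]
and \eqref{eq:ref} is the same equation with the weight $w_0=\one_K$. Two
observations shorten the proof.

First, $b[\rho^\lambda_t]$ is a gradient $\nabla\Psi_t$, so the profile
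$e^{-\Psi_t}$ carries no flux, whatever the weight. It fails to be a
solution only because $\Psi_t$ depends on time, and $|\partial_t\Psi_t|$ is
bounded by a multiple of $\|J^\lambda_t\|_{L^1}$. A factor depending on $t$
alone thus turns it into a supersolution. The geometry of $K$ plays no part
in this verification.

Second, a smooth function $v$ that nearly solves the equation with weight
$w_0$ also nearly solves the one with weight $\wl$, because the weights
differ by $O(\sqrt\lambda)$ in $L^1$. By stability, $h^\lambda$ is close to
$v$. Letting first $\lambda\to0$ and then $v\to\rho$ proves convergence of
the whole family in the energy norm.

\paragraph{Related literature.}
Weighted $L^2$ estimates for strongly confined nonlinear Fokker--Planck
equations, combined with compactness, appear in Alasio, Bruna, and
Carrillo~\cite{ABC}. From \cite{SCK} we keep the weighted formulation, the
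Cauchy--Schwarz bounds on the flux, the identification of the reaction by
Gauss--Green, and its factorization along the normal.
Lemma~\ref{lem:energy} is the classical truncation estimate; versions of it
occur separately in \cite{SCK} as energy, stability, uniqueness, and
comparison statements. Domination by a fixed Gibbs density is proved in
\cite[Sec.~6.2]{SCK} for $W\equiv0$.

The sequel \cite[Thm.~1.1]{SKC} proves strong interior convergence, with
the sharp rate $\lambda^{1/4}$, when $\Gamma$ is $C^3$ and
$\rho_0\in H^1\cap L^\infty$. It takes the well-posedness and the barrier
of \cite{SCK} as inputs. We claim no interior rate. The time derivative of
the drift is bounded by the $L^1$ norm of the flux in
\cite[Sec.~2.4]{SKC}, and our bound on $\partial_t\Psi$ is the same
computation for the potential. The density proportional to
$e^{-\Psi_t}\wl$ is known in mean-field Langevin dynamics as the proximal
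Gibbs distribution \cite{NWS}.

For linear equations, Barbu, Da Prato, and Tubaro~\cite{BDT} solve Neumann
problems on smooth convex sets by the same penalization, and their
Lemma~2.1 finds the surface limit of the force for the equilibrium weight.
Replacing $\one_K$ by a diffuse weight is also the basis of the diffuse
domain method, which is analyzed by weighted energy estimates in
\cite{BES,HJX}. The principle that stability and consistency on a dense
class imply convergence goes back to Lax and Richtmyer~\cite{LR}.

\paragraph{Organization.}
The theorem is stated in Section~\ref{sec:setting}. The energy inequality
and well-posedness occupy Section~\ref{sec:wp}, and the limit is taken in
Section~\ref{sec:proof}. Two elementary facts about convex bodies are
proved in Appendix~\ref{app:geometry}.

\paragraph{Notation.}
We write $\dist(x)=\dist(x,K)$, $\proj_K$ for the nearest-point map, and
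$n(x)=(x-\proj_Kx)/\dist(x)$ for $x\notin K$. Thus
$\nabla U_\lambda=(x-\proj_Kx)/\lambda$. The space $H^1(K)$ and its trace
$\Tr$ refer to the Lipschitz domain $\operatorname{int}K$. Densities on $K$
are extended by zero. A subscript $t$ means evaluation at time $t$, and
$z^+=\max(z,0)$. The bounded-Lipschitz distance $\dBL(\mu,\nu)$ is the
supremum of $\int\varphi\dd(\mu-\nu)$ over
$\|\varphi\|_\infty+\operatorname{Lip}(\varphi)\le1$. We always take
$\lambda\le1$. Constants $C$ depend only on $d$, $K$, $T$ and the numbers
$B$, $M$ below.

\section{Setting and main result}\label{sec:setting}

\subsection{Assumptions}

The following hypotheses are implied by those of \cite{SCK}.

\begin{assumption}[Geometry]\label{ass:geometry}
$K$ is a convex body, that is, a compact convex set with an interior point.
\end{assumption}

\begin{assumption}[Coefficients]\label{ass:coefficients}
$\Phi\in C^1(\Rd)$, $W\in C^1_b(\Rd\times\Rd)$, and
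\[
  B:=\|\nabla\Phi\|_\infty
  +\max\{\|\nabla_xW\|_\infty,\|\nabla_yW\|_\infty\}<\infty .
\]
\end{assumption}

\begin{assumption}[Initial data]\label{ass:data}
$\rho_0$ is a probability density on $K$, and
$M:=\|\rho_0\|_\infty<\infty$.
\end{assumption}

After a translation we may fix $r,R>0$ with
$\{|x|\le r\}\subset K\subset\{|x|\le R\}$. For probability densities
$\mu,\nu$ we have
\begin{equation}\label{eq:drift}
  \|b[\mu]\|_\infty\le B,\qquad
  \|b[\mu]-b[\nu]\|_\infty\le B\|\mu-\nu\|_{L^1}.
\end{equation}
The only estimate we need on the weight $\wl=e^{-U_\lambda}$ is that of
Lemma~\ref{lem:layer}: for each $\beta\ge0$,
\begin{equation}\label{eq:layer}
  \int_{K^c}e^{\beta|x|}\Bigl(1+\frac{\dist(x)}{\sqrt\lambda}\Bigr)\wl\dd x
  \le C_\beta\sqrt\lambda,\qquad 0<\lambda\le1 .
\end{equation}

\subsection{Solution concepts}

For $\lambda>0$ let $H_\lambda:=L^2(\wl\dd x)$, with norm
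$\|\cdot\|_\lambda$, and let $V_\lambda$ consist of the
$u\in H^1_{\rm loc}(\Rd)$ with
$\|u\|_{V_\lambda}^2:=\|u\|_\lambda^2+\|\nabla u\|_\lambda^2<\infty$. For
$\lambda=0$ put $w_0:=\one_K$, $H_0:=L^2(K)$, and $V_0:=H^1(K)$. We use the
same two notions of solution as \cite{SCK}.

\begin{definition}\label{def:pen}
A curve of probability densities $\rho^\lambda\in C([0,T];L^1(\Rd))$ is a
\emph{penalized solution} if $h^\lambda:=\rho^\lambda/\wl$ lies in
$L^\infty(0,T;H_\lambda)\cap L^2(0,T;V_\lambda)$ and the flux
$J^\lambda=\wl(\nabla h^\lambda+h^\lambda b[\rho^\lambda_t])$ satisfies
\[
  \int_{\Rd}\rho_0\,\psi_0\dd x+\int_0^T\!\!\int_{\Rd}
  \bigl(\rho^\lambda\partial_t\psi-J^\lambda\cdot\nabla\psi\bigr)\dd x\dd t=0
  \qquad\text{for all }\psi\in C_c^\infty([0,T)\times\Rd).
\]
\end{definition}

\begin{definition}\label{def:ref}
A nonnegative $\rho\in L^\infty(0,T;H_0)\cap L^2(0,T;V_0)$ with
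$\partial_t\rho\in L^2(0,T;V_0')$ and initial value $\rho_0$ is a
\emph{variational solution} of \eqref{eq:ref} if, for a.e.\ $t$,
\begin{equation}\label{eq:var}
  \langle\partial_t\rho,\varphi\rangle+\int_KJ\cdot\nabla\varphi\dd x=0
  \qquad\text{for all }\varphi\in H^1(K).
\end{equation}
\end{definition}

\subsection{Main result}

On $[0,T]\times\Rd$ define the measures
\begin{align*}
  Q^\lambda&:=\frac{x-\proj_Kx}{\lambda}\,\rho^\lambda\dd x\dd t,
  &Q&:=\Tr(\rho)\,n\,\Hm|_\Gamma\dd t,\\
  q^\lambda&:=\frac{\dist(x)}{\lambda}\,\rho^\lambda\dd x\dd t,
  &q&:=\Tr(\rho)\,\Hm|_\Gamma\dd t .
\end{align*}

\begin{theorem}[Full-flux limit and boundary reaction]\label{thm:main}
Under Assumptions~\ref{ass:geometry}--\ref{ass:data} there is exactly one
variational solution $\rho$ of \eqref{eq:ref}, and for each
$\lambda\in(0,1]$ exactly one penalized solution $\rho^\lambda$ of
\eqref{eq:pen}. As $\lambda\downarrow0$, the following hold.
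\begin{enumerate}[label=(\roman*),leftmargin=2.2em]
\item \emph{Density.} We have
\begin{align*}
  \rho^\lambda|_K&\to\rho
  &&\text{in }C([0,T];L^2(K))\cap L^2(0,T;H^1(K)),\\
  \rho^\lambda&\to\rho\one_K&&\text{in }C([0,T];L^1(\Rd)).
\end{align*}
In particular these limits hold in $L^2((0,T)\times K)$ and
$L^1((0,T)\times\Rd)$, respectively, and
$\sup_{t\le T}\dBL(\rho^\lambda_t,\rho_t\one_K)\to0$. Also
\[
  \sup_{t\le T}\int_{K^c}\rho^\lambda_t\dd x\le C\sqrt\lambda .
\]

\item \emph{Flux.} $J^\lambda|_K\to J$ strongly in $L^2((0,T)\times K)$, and
\[
  \int_0^T\!\!\int_{K^c}|J^\lambda|\dd x\dd t\le C\lambda^{1/4}.
\]
Hence $J^\lambda\to\one_KJ$ in $L^1((0,T)\times\Rd)$, and so in
distributions.

\item \emph{Boundary reaction.} The measures $|Q^\lambda|=q^\lambda$ have
mass at most $C$. Moreover $Q^\lambda\to Q$ and $q^\lambda\to q$ against
all bounded continuous test functions on $[0,T]\times\Rd$, and so
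weakly-$*$.

\item \emph{Cancellation.} In $\mathcal D'((0,T)\times\Rd;\Rd)$,
\[
  \nabla\rho^\lambda\to\nabla(\rho\one_K)=\one_K\nabla\rho-Q,\qquad
  \rho^\lambda\nabla U_\lambda\to Q,\qquad
  \rho^\lambda b[\rho^\lambda_t]\to\one_K\rho\,b[\rho_t].
\]
The surface terms cancel in the sum $\one_KJ$, and $J$ has zero normal
trace in the sense of \eqref{eq:var}.
\end{enumerate}
\end{theorem}

\section{Energy inequality and well-posedness}\label{sec:wp}

In this section $\lambda\in[0,1]$, so both equations are handled at once.
The functions of $C_c^\infty(\Rd)$ are dense in $V_\lambda$. For
$\lambda>0$ this follows by cutting off and mollifying, and for $\lambda=0$
it holds because $K$ is Lipschitz. By \eqref{eq:layer}, $\int\wl\le C$.
Hence $C^1_b(\Rd)\subset V_\lambda$ and
\begin{equation}\label{eq:L1}
  \|u\,\wl\|_{L^1}\le C\|u\|_\lambda .
\end{equation}
For the Gelfand triple $V_\lambda\subset H_\lambda\subset V_\lambda'$, set
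\[
  \mcX_\lambda:=L^2(0,T;V_\lambda)\cap H^1(0,T;V_\lambda').
\]
We quote two facts that hold in every separable Gelfand triple; see
\cite[Chs.~1 and 3]{LM} and, for the second, \cite[Thm.~10.9]{Brezis}.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item $\mcX_\lambda$ embeds continuously in $C([0,T];H_\lambda)$ and
contains $C^1([0,T];V_\lambda)$ as a dense subspace. In particular one may
integrate by parts in time in $\mcX_\lambda$.
\item Let $a_t$ be uniformly bounded bilinear forms on $V_\lambda$,
measurable in $t$, with
$a_t(u,u)\ge c\|u\|_{V_\lambda}^2-c'\|u\|_\lambda^2$ for some $c,c'>0$.
For every initial value in $H_\lambda$, the equation
$\partial_tu+a_t(u,\cdot)=0$ has exactly one solution $u\in\mcX_\lambda$.
\end{enumerate}
Polynomials in $t$ with coefficients in $C_c^\infty(\Rd)$ are dense in
$C^1([0,T];V_\lambda)$. So, by (F1),
\begin{equation}\label{eq:dense}
  \text{the restrictions of functions in $C_c^\infty(\R\times\Rd)$ are dense
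  in $\mcX_\lambda$.}
\end{equation}

For a measurable field $b$ on $(0,T)\times\Rd$ with $|b|\le B$, define
$\mcL^\lambda_b:\mcX_\lambda\to L^2(0,T;V_\lambda')$ by
\[
  \langle\mcL^\lambda_bz,\varphi\rangle
  :=\langle\partial_tz,\varphi\rangle
  +\int(\nabla z+zb)\cdot\nabla\varphi\;\wl\dd x,
  \qquad\varphi\in V_\lambda .
\]
This operator has norm at most $C$, and its bilinear form satisfies (F2)
with $c=\frac12$ and $c'=\frac12(1+B^2)$. Finally put
\[
  E_\lambda(z;t):=\sup_{s\le t}\|z_s\|_\lambda^2
  +\int_0^t\|\nabla z_s\|_\lambda^2\dd s .
\]

\begin{lemma}[Energy inequality]\label{lem:energy}
Let $\lambda\in[0,1]$, $|b|\le B$, and $z\in\mcX_\lambda$.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item If $z_0\le0$ and, for a.e.\ $t$,
$\langle\mcL^\lambda_bz,\varphi\rangle\le0$ for all
$0\le\varphi\in V_\lambda$, then $z_t\le0$ for all $t\le T$.
\item For all $t\le T$,
\[
  E_\lambda(z;t)\le C\Bigl(\|z_0\|_\lambda^2
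  +\int_0^t\|\mcL^\lambda_bz\|_{V_\lambda'}^2\dd s\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule
$\|z_t^+\|_\lambda^2-\|z_0^+\|_\lambda^2
=2\int_0^t\langle\partial_sz,z^+\rangle\dd s$ is clear for smooth $z$. It
extends to $\mcX_\lambda$ by \eqref{eq:dense}, since along an approximating
sequence the positive parts converge in $C([0,T];H_\lambda)$ and weakly in
$L^2(0,T;V_\lambda)$.

Suppose that $\langle\mcL^\lambda_bz,z^+\rangle\le f\|z^+\|_{V_\lambda}$
for some $0\le f\in L^2(0,T)$. Then
\begin{align*}
  \frac12\frac{\dd}{\dd t}\|z^+\|_\lambda^2+\|\nabla z^+\|_\lambda^2
  &\le B\|z^+\|_\lambda\|\nabla z^+\|_\lambda+f\|z^+\|_{V_\lambda}\\
  &\le\tfrac12\|\nabla z^+\|_\lambda^2+(B^2+1)\|z^+\|_\lambda^2+2f^2,
\end{align*}
and Gr\"onwall's lemma gives
\[
  E_\lambda(z^+;t)\le C\Bigl(\|z_0^+\|_\lambda^2+\int_0^tf^2\dd s\Bigr).
\]
For (a), take $f=0$. For (b), apply this to $z$ and $-z$ with
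$f=\|\mcL^\lambda_bz\|_{V_\lambda'}$.
\end{proof}

Let $Y_\lambda$ be the set of $g\in C([0,T];H_\lambda)$ such that $g_t\wl$
is a probability density for every $t$. It contains the constant curve
$\rho_0$, and it is closed by \eqref{eq:L1}. The function $h\wl$ is a
penalized solution (if $\lambda>0$) or a variational solution (if
$\lambda=0$) exactly when
\begin{equation}\label{eq:unified}
  h\in\mcX_\lambda\cap Y_\lambda,\qquad
  \mcL^\lambda_{b[h\wl]}h=0,\qquad h_0=\rho_0 .
\end{equation}
For $\lambda=0$ this restates Definition~\ref{def:ref}, the mass being
fixed by the test function $1$. For $\lambda>0$, take
$\psi=\eta(t)\varphi(x)$ in Definition~\ref{def:pen} and use the density of
$C_c^\infty(\Rd)$ in $V_\lambda$. This gives
$\partial_th\in L^2(0,T;V_\lambda')$, the equation, and the initial value,
since $\rho_0\wl=\rho_0$. The converse follows from \eqref{eq:L1} and
integration by parts in time.

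\begin{proposition}\label{prop:wp}
For every $\lambda\in[0,1]$, problem \eqref{eq:unified} has exactly one
solution $h^\lambda$, and $E_\lambda(h^\lambda;T)\le C$.
\end{proposition}

\begin{proof}
For $g\in Y_\lambda$, let $Sg\in\mcX_\lambda$ be the solution of
$\mcL^\lambda_{b[g\wl]}Sg=0$ with initial value $\rho_0$, given by (F2).
Lemma~\ref{lem:energy}(a), applied to $-Sg$, shows that $Sg\ge0$. Testing
with $1$ shows that $\int(Sg)_t\wl=1$. Thus $S$ maps $Y_\lambda$ to itself,
and its fixed points are the solutions of \eqref{eq:unified}. Since
$\|\rho_0\|_\lambda^2\le M$, Lemma~\ref{lem:energy}(b) gives
$E_\lambda(Sg;T)\le C$.

For $g,\tilde g\in Y_\lambda$ with drifts $b,\tilde b$ we have
\[
  \langle\mcL^\lambda_b(Sg-S\tilde g),\varphi\rangle
  =\int S\tilde g\;(\tilde b-b)\cdot\nabla\varphi\;\wl\dd x .
\]
By \eqref{eq:drift} and \eqref{eq:L1}, this functional has norm at most
$C\|g_t-\tilde g_t\|_\lambda$. Hence, by Lemma~\ref{lem:energy}(b),
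\[
  \|(Sg-S\tilde g)_t\|_\lambda^2\le C\int_0^t\|g_s-\tilde g_s\|_\lambda^2\dd s .
\]
So $S^k$ has Lipschitz constant at most $((CT)^k/k!)^{1/2}$. This is less
than $1$ for large $k$, and $S$ has exactly one fixed point.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Proposition~\ref{prop:wp} gives the existence and uniqueness of $\rho=h^0$
and $\rho^\lambda=h^\lambda\wl$. From now on $\lambda\in(0,1]$, and we
write $b^\lambda:=b[\rho^\lambda_t]$ and $b^0:=b[\rho_t]$. Since
$J^\lambda=\wl(\nabla h^\lambda+h^\lambda b^\lambda)$, the bound
$E_\lambda(h^\lambda;T)\le C$ and Cauchy--Schwarz give
\begin{equation}\label{eq:flux}
  \int_0^T\Bigl(\int_A|J^\lambda_t|\dd x\Bigr)^2\dd t\le C\int_A\wl\dd x
  \qquad\text{for every Borel set }A\subset\Rd .
\end{equation}

\subsection{Domination by the instantaneous Gibbs profile}

\begin{proposition}\label{prop:gibbs}
For every $t\le T$ we have $\rho^\lambda_t\le Ce^{B|x|}\wl$ a.e.\ on $\Rd$.
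\end{proposition}

\begin{proof}
Let
\[
  \Psi(t,x):=\Phi(x)-\Phi(0)
  +\int_{\Rd}\bigl(W(x,y)-W(0,y)\bigr)\rho^\lambda_t(y)\dd y .
\]
Then $\nabla\Psi=b^\lambda$ and $|\Psi|\le B|x|$. For fixed $x$, test
\eqref{eq:unified} with $W(x,\cdot)-W(0,\cdot)\in V_\lambda$. This shows
that $\Psi(\cdot,x)$ is absolutely continuous, with
\[
  |\partial_t\Psi(t,x)|
  =\Bigl|\int_{\Rd}\bigl(\nabla_yW(x,y)-\nabla_yW(0,y)\bigr)
   \cdot J^\lambda_t(y)\dd y\Bigr|
  \le2B\|J^\lambda_t\|_{L^1}=:\alpha(t).
\]
By \eqref{eq:flux} with $A=\Rd$, we have $\|\alpha\|_{L^2(0,T)}\le C$.
Define
\[
  G(t,x):=M\exp\Bigl(BR+\int_0^t\alpha(s)\dd s-\Psi(t,x)\Bigr).
\]
Then
\[
  \rho_0\le G_0,\qquad G\le Ce^{B|x|},\qquad
  \nabla G+Gb^\lambda=0,\qquad 0\le\partial_tG\le2\alpha G .
\]
These relations and \eqref{eq:layer} show that $G\in L^2(0,T;V_\lambda)$
and $\partial_tG\in L^2(0,T;H_\lambda)$, so $G\in\mcX_\lambda$. For
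$0\le\varphi\in V_\lambda$,
\[
  \langle\mcL^\lambda_{b^\lambda}(h^\lambda-G),\varphi\rangle
  =-\int_{\Rd}\partial_tG\,\varphi\,\wl\dd x\le0 .
\]
Lemma~\ref{lem:energy}(a) gives $h^\lambda\le G$.
\end{proof}

\begin{remark}
The barrier of \cite[Thm.~4.1]{SCK} works for every drift that is bounded
in $C^1$, gradient or not. Theorem~\ref{thm:main} does not need that
generality. Using the gradient structure removes the divergence term from
the supersolution inequality, and with it all second derivatives of
$\dist$, $\Phi$, and $W$.
\end{remark}

\subsection{Convergence of the density and the flux}

\begin{proposition}\label{prop:strong}
$E_0(\rho^\lambda|_K-\rho;T)\to0$ as $\lambda\downarrow0$.
\end{proposition}

\begin{proof}
Let $\delta>0$. By \eqref{eq:dense}, choose $v\in C_c^\infty(\R\times\Rd)$
with $\|v-\rho\|_{\mcX_0}\le\delta$. By (F1),
$E_0(v-\rho;T)\le C\delta^2$. Below, constants $C_v$ may also depend on
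$v$, but not on $\lambda$; constants $C$ depend on neither.

Put $z:=h^\lambda-v\in\mcX_\lambda$, so that
$\mcL^\lambda_{b^\lambda}z=-\mcL^\lambda_{b^\lambda}v$. Let
$\varphi\in V_\lambda$. Splitting $\Rd$ into $K$ and $K^c$, and using
$\mcL^0_{b^0}\rho=0$, we find
\begin{align*}
  \langle\mcL^\lambda_{b^\lambda}v,\varphi\rangle
  ={}&\langle\mcL^0_{b^\lambda}(v-\rho),\varphi|_K\rangle
  +\int_K\rho\,(b^\lambda-b^0)\cdot\nabla\varphi\dd x\\
  &+\int_{K^c}\bigl(\partial_tv\,\varphi
  +(\nabla v+vb^\lambda)\cdot\nabla\varphi\bigr)\wl\dd x .
\end{align*}
Here $\|\varphi|_K\|_{V_0}\le\|\varphi\|_{V_\lambda}$,
$\|\rho_t\|_{L^2(K)}\le C$, and $\int_{K^c}\wl\le C\sqrt\lambda$. By
\eqref{eq:drift} and Cauchy--Schwarz, therefore,
\[
  \|\mcL^\lambda_{b^\lambda}z\|_{V_\lambda'}
  \le\|\mcL^0_{b^\lambda}(v-\rho)\|_{V_0'}
  +C\|\rho^\lambda_t-\rho_t\one_K\|_{L^1}+C_v\lambda^{1/4}.
\]
The first term on the right has $L^2(0,T)$ norm at most $C\delta$. For the
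second, the identity
$\rho^\lambda-\rho\one_K=z\wl+(v-\rho)\one_K+v\wl\one_{K^c}$ and
\eqref{eq:L1} give
\[
  \|\rho^\lambda_t-\rho_t\one_K\|_{L^1}
  \le C\|z_t\|_\lambda+C\delta+C_v\sqrt\lambda .
\]
Also $z_0=\rho_0-v_0$ on $K$ and $z_0=-v_0$ on $K^c$, so
$\|z_0\|_\lambda^2\le C\delta^2+C_v\sqrt\lambda$.
Lemma~\ref{lem:energy}(b) now yields
\[
  E_\lambda(z;t)\le C\delta^2+C_v\sqrt\lambda+C\int_0^tE_\lambda(z;s)\dd s,
\]
and hence $E_\lambda(z;T)\le C\delta^2+C_v\sqrt\lambda$ by Gr\"onwall's
lemma. On $K$ we have $\wl=1$ and $\rho^\lambda-\rho=z+(v-\rho)$. Thus
\[
  \limsup_{\lambda\downarrow0}E_0(\rho^\lambda|_K-\rho;T)\le C\delta^2,
\]
and $\delta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)--(ii)]
The convergence on $K$ is Proposition~\ref{prop:strong}. The exterior mass
bound follows from Proposition~\ref{prop:gibbs} and \eqref{eq:layer}.
Together they give convergence in $C([0,T];L^1(\Rd))$. The $L^1$ distance
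dominates $\dBL$, so (i) holds.

By (i) and \eqref{eq:drift}, $b^\lambda\to b^0$ uniformly on
$[0,T]\times\Rd$. Hence
\[
  J^\lambda-J=\nabla(\rho^\lambda-\rho)+(\rho^\lambda-\rho)b^\lambda
  +\rho\,(b^\lambda-b^0)\longrightarrow0
  \qquad\text{in }L^2((0,T)\times K).
\]
The exterior flux bound follows from \eqref{eq:flux} with $A=K^c$,
\eqref{eq:layer}, and Cauchy--Schwarz in time.
\end{proof}

\subsection{The reaction measure and the cancellation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)--(iv)]
\textbf{Step 1: the vector measures.}
By (i), (ii), and the uniform convergence of $b^\lambda$, the functions
$\rho^\lambda$, $\rho^\lambda b^\lambda$, and $J^\lambda$ converge in
$L^1((0,T)\times\Rd)$ to $\one_K\rho$, $\one_K\rho b^0$, and $\one_KJ$.
Let $\xi\in C_c^\infty(\R\times\Rd;\Rd)$. Since
$\rho^\lambda\nabla U_\lambda=J^\lambda-\rho^\lambda b^\lambda-\nabla\rho^\lambda$,
\begin{equation}\label{eq:green}
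\begin{aligned}
  \int\xi\cdot\dd Q^\lambda
  &=\int_0^T\!\!\int_{\Rd}\bigl((J^\lambda-\rho^\lambda b^\lambda)\cdot\xi
   +\rho^\lambda\,\divg\xi\bigr)\dd x\dd t\\
  &\longrightarrow\int_0^T\!\!\int_K
   \bigl(\nabla\rho\cdot\xi+\rho\,\divg\xi\bigr)\dd x\dd t
  =\int\xi\cdot\dd Q .
\end{aligned}
\end{equation}
The last equality is the Gauss--Green formula in $H^1(K)$, and it says that
$\nabla(\rho\one_K)=\one_K\nabla\rho-Q$. Together with the $L^1$ limits
above and \eqref{eq:var}, this proves (iv).

By Proposition~\ref{prop:gibbs} and \eqref{eq:layer} with $\beta=B+1$,
\[
  \int e^{|x|}\dd q^\lambda\le C .
\]
This bounds the mass of $|Q^\lambda|=q^\lambda$. It also extends the limit
$\int\xi\cdot\dd Q^\lambda\to\int\xi\cdot\dd Q$ to every continuous $\xi$
of at most linear growth. Indeed, such a field can be approximated by test
fields in the norm $\sup e^{-|x|}|\xi|$, and $Q$ has compact support and is
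finite by the trace theorem.

\textbf{Step 2: the scalar measures.}
Let $\phi\in C_b([0,T]\times\Rd)$, and recall that
$Q^\lambda=n\,q^\lambda$ and $Q=n\,q$. If $\Gamma$ is $C^1$, then $n$ is
continuous on the closed set $K^c\cup\Gamma$, and so has a bounded
continuous extension to $\Rd$. Step~1 with $\xi=\phi\,n$ gives
$\int\phi\dd q^\lambda\to\int\phi\dd q$. This finishes the proof under the
hypotheses of \cite{SCK}.

For a general convex body, let $\Gamma^*$ be as in Lemma~\ref{lem:normal}.
All our measures are carried by $Z:=[0,T]\times(K^c\cup\Gamma^*)$, on which
$x\cdot n$ is continuous and at least $r$. By Step~1 with $\xi=\phi\,x$,
the nonnegative measures $(x\cdot n)q^\lambda$ converge narrowly to
$(x\cdot n)q$ on $[0,T]\times\Rd$. By the open-set criterion of the
portmanteau theorem, they also converge narrowly on the subspace $Z$.
Testing with $\phi/(x\cdot n)\in C_b(Z)$ gives
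$\int\phi\dd q^\lambda\to\int\phi\dd q$.
\end{proof}

\section{Conclusion}

The soft-to-hard limit of \cite{SCK} follows from one energy inequality
whose constant does not depend on the weight, used with two comparison
functions: the instantaneous Gibbs profile and a smooth approximation of
the no-flux solution. Both exterior rates then come from the fact that the
weight has mass $O(\sqrt\lambda)$ outside $K$. This holds for every convex
body, so edges and corners change neither these bounds nor the form of the
reaction.

\appendix

\section{Two facts about convex bodies}\label{app:geometry}

Recall that $\{|x|\le r\}\subset K\subset\{|x|\le R\}$.

\begin{lemma}\label{lem:layer}
Estimate \eqref{eq:layer} holds, with $C_\beta$ depending only on $\beta$,
$d$, and $K$.
\end{lemma}

\begin{proof}
Let $p(x):=\inf\{s>0:x\in sK\}$. Then $K^c=\{p>1\}$,
$|\{p\le s\}|=s^d|K|$, and $|x|/R\le p(x)\le|x|/r$. By subadditivity,
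\[
  p(x)\le p(\proj_Kx)+p(x-\proj_Kx)\le1+\dist(x)/r .
\]
Since $(1+s)e^{-s^2/2}\le2e^{-s^2/4}$, integration in the variable
$\tau=p(x)-1$ bounds the left side of \eqref{eq:layer} by
\[
  2d\,|K|\int_0^\infty
  e^{\beta R(1+\tau)}\,e^{-r^2\tau^2/(4\lambda)}\,(1+\tau)^{d-1}\dd\tau .
\]
Substitute $\tau=\sqrt\lambda\,s$, and use $\tau\le s$ in the first and
third factors.
\end{proof}

The next lemma is needed only when $\Gamma$ is not $C^1$.

\begin{lemma}\label{lem:normal}
There is a Borel set $\Gamma^*\subset\Gamma$ with
$\Hm(\Gamma\setminus\Gamma^*)=0$ such that the restriction of $n$ to
$K^c\cup\Gamma^*$ is continuous and satisfies $x\cdot n(x)\ge r$.
\end{lemma}

\begin{proof}
Locally $\Gamma$ is the graph of a convex function, which is differentiable
almost everywhere. So the supporting hyperplane is unique at each point of
a Borel set $\Gamma^*$ of full measure. For $x\in K^c\cup\Gamma^*$,
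\[
  (y-\proj_Kx)\cdot n(x)\le0\qquad\text{for all }y\in K .
\]
Taking $y=r\,n(x)$ gives $x\cdot n(x)\ge\proj_Kx\cdot n(x)\ge r$.
Continuity on the open set $K^c$ is clear. If $x_k\in K^c\cup\Gamma^*$
tends to $x\in\Gamma^*$, the displayed inequality shows that every cluster
point of $n(x_k)$ is an outer unit normal to a supporting hyperplane at
$x$. It therefore equals $n(x)$.
\end{proof}

\end{document}
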